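\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{abstract}
A sequence in the unit interval has \emph{Poissonian pair correlations} if,
for every $s>0$, its first $N$ terms form $(2s+o(1))N$ ordered pairs at
distance at most $s/N$. Aistleitner, Lachmann and Pausinger, and independently
Grepstad and Larcher, showed that such a sequence is equidistributed. The
known proofs go through a second moment or a Fourier expansion. In this note
we give a proof which needs neither: we sort the points and add up linear
inequalities which come from a telescoping sum. The same inequalities also
give the lower bound of Aistleitner, Lachmann and Pausinger for the pair
correlations of a sequence with a non-uniform limit distribution.
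\end{abstract}

\title[]{Pair correlations and equidistribution by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $(x_n)_{n \geq 1}$ be a sequence in $[0,1]$. For a measurable set
$E \subseteq [0,1]$ we write $|E|$ for its Lebesgue measure, and
$$
\mu_N(E) = \frac{1}{N} \, \# \big\{ 1 \leq n \leq N:~x_n \in E \big\}
$$
for the proportion of the first $N$ terms which it contains. The sequence is
\emph{equidistributed} if $\mu_N(I) \to |I|$ for every interval
$I \subseteq [0,1]$. Intervals may or may not contain their endpoints, and may
consist of a single point. The classical theory of this notion is presented in
\cite{knu}.\\

Pair correlations describe the same points on the scale $1/N$. With
$\| \cdot \|$ denoting the distance to the nearest integer, put
\begin{equation} \label{fdef}
F_N(s) = \frac{1}{N} \, \# \left\{ 1 \leq m,n \leq N,~m \neq n:~
\|x_m - x_n\| \leq \frac{s}{N} \right\}.
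\end{equation}
The pair correlations are \emph{Poissonian} if $F_N(s) \to 2s$ for every
$s>0$, as happens almost surely for independent, uniformly distributed random
points.\\

The following observation motivates our approach. For $N$ equally spaced
points on the torus one has $F_N(s)=2s$ for all positive integers $s<N/2$. At
integer values of $s$, the Poissonian law therefore allows no more close pairs
than equally spaced points have. Now the $k$-th neighbor of one of these
points lies at distance $k/N$, and for $N$ arbitrary points the $k$-th
neighbor is on average no farther away than that. In an interval which holds
more than its share of the points, it is on average strictly closer. Such an
interval should thus produce too many close pairs. Making this precise gives a
very short proof of the following theorem, which is due to Aistleitner,
Lachmann and Pausinger \cite{alp} and to Grepstad and Larcher \cite{gl}.

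\begin{theorem} \label{th1}
Every sequence in $[0,1]$ with Poissonian pair correlations is
equidistributed. In fact, it suffices that
\begin{equation} \label{sub}
\limsup_{N \to \infty} F_N(s) \leq 2s \qquad \text{for $s=1,2,3,\dots$}
\end{equation}
\end{theorem}

That integer values of $s$ suffice was noted in \cite{hklsu}, and that upper
bounds suffice was shown in \cite{mark}. Our method also gives the second
theorem of \cite{alp}.

\begin{theorem} \label{th2}
Suppose that the limit $G(x) = \lim_{N \to \infty} \mu_N([0,x])$ exists for
every $x \in [0,1]$, and put $G(x)=0$ for $x<0$. Suppose also that
$F(s) = \lim_{N \to \infty} F_N(s)$ exists in $[0,\infty]$ for every $s>0$.
\begin{itemize}
\item If $G$ fails to be absolutely continuous, then $F(s)=\infty$ for every
$s>0$.
\item If $G$ is absolutely continuous with density $g$, then
$$
\limsup_{s \to \infty} \frac{F(s)}{2s} \geq \int_0^1 g(x)^2~dx.
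$$
\end{itemize}
\end{theorem}

All earlier proofs of Theorem \ref{th1} that we know of bound the pair
correlations from below by a positive quadratic expression. In \cite{alp} this
is a circulant quadratic form, whose eigenvalues are values of the Fej\'er
kernel. In \cite{gl,hklsu} a sum of squares is minimized under linear
constraints, and in \cite{st1} a Gaussian kernel is used. The simplest of the
earlier proofs are of two kinds. Steinerberger \cite[Section 3]{st2} expands a
triangular kernel in a Fourier series, uses the positivity of the coefficients
to bound exponential sums, and concludes by Weyl's criterion. Marklof
\cite{mark}, and Hauke and Zafeiropoulos \cite[Section 3]{hz}, compute the
second moment of the number of points in a moving window, apply the
Cauchy--Schwarz inequality, and then pass from the smoothed count back to the
original one.\\

The proof below keeps one ingredient of these arguments, namely the summation
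over $s$ from \cite{alp}, which amounts to giving the pairs a triangular
weight. Everything after that is replaced by a telescoping sum. There is no
Fourier expansion, no criterion for equidistribution, no second moment and no
Cauchy--Schwarz inequality. Since the points are neither smoothed nor
collected in cells, the endpoints of an interval need no separate treatment.
We only use finite sums, and arrive directly at an inequality which is linear
in $\mu_N(I)$. The price is that we rely on the order of the real line,
whereas the methods of \cite{hklsu,mark,st2} also work in higher dimensions.\\

Grouping pairs into $k$-th neighbors is an old device. It is the classical way
to show that equally spaced points on a circle are extremal for convex
energies, and goes back at least to Fejes T\'oth \cite{ft}. The gaps between
the ordered points have also been studied in connection with Poissonian pair
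correlations, for other purposes; see \cite{allm,ac}. What appears to be new
is to apply the device to the whole unit interval for small $k$ and to a
subinterval for somewhat larger $k$, and to read off equidistribution from the
sum.

\section{Preliminaries}

Let $y_1 \leq \dots \leq y_N$ be the numbers $x_1, \dots, x_N$ in increasing
order, with repetitions, and write $t_+ = \max(t,0)$. For a real number $S>0$
and an integer $k \geq 1$ we set
$$
W_k = W_k(N,S) = \frac{1}{N} \sum_{1 \leq n \leq N-k}
\big( S - N (y_{n+k} - y_n) \big)_+ .
$$
Suppose that $S$ is an integer. A pair with $y_{n+k}-y_n = d/N$ is counted
twice in \eqref{fdef} whenever $s \geq d$, and this holds for at least
$(S-d)_+$ of the values $s=1,\dots,S$. Hence
\begin{equation} \label{upper}
\sum_{k \geq 1} W_k \leq \frac{1}{2} \sum_{s=1}^S F_N(s).
\end{equation}
In the other direction, the following holds for all real $S>0$.

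\begin{lemma} \label{lemma1}
If $E \subseteq [0,1]$ is a union of $r$ disjoint intervals, then
$$
W_k \geq S \mu_N(E) - k |E| - \frac{rkS}{N}.
$$
\end{lemma}

\begin{proof}
Let $I$ be one of the intervals. The points in $I$ have consecutive indices,
so there are at least $N \mu_N(I) - k$ values of $n$ for which both $y_n$ and
$y_{n+k}$ lie in $I$. For these $n$, write $y_{n+k}-y_n$ as a sum of $k$ gaps
$y_{j+1}-y_j$. All these gaps lie in $I$, and each is used at most $k$ times,
so the differences $y_{n+k}-y_n$ add up to at most $k|I|$. Since
$t_+ \geq t$, these $n$ contribute at least $S(\mu_N(I) - k/N) - k|I|$ to
$W_k$. Now sum over the $r$ intervals, and discard the remaining terms of
$W_k$, which are non-negative.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Fix an interval $I \subseteq [0,1]$ and an integer $h \geq 1$, and put
$S=h^2$. Lemma \ref{lemma1}, applied with $E=[0,1]$ and with $E=I$
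respectively, shows that as $N \to \infty$
\begin{align*}
W_k & \geq S - k - o(1) && \text{for $1 \leq k \leq S$}, \\
W_k & \geq S \big( \mu_N(I) - |I| \big) - h - o(1)
&& \text{for $S < k \leq S+h$}.
\end{align*}
We add these inequalities, and use \eqref{upper} and \eqref{sub} to get
$$
\frac{S(S-1)}{2} + hS \big( \mu_N(I) - |I| \big) - h^2
\leq \frac{S(S+1)}{2} + o(1).
$$
Since $S=h^2$, this says that $\mu_N(I) \leq |I| + 2/h + o(1)$. As $h$ is
arbitrary, we have $\limsup_{N \to \infty} \mu_N(I) \leq |I|$ for every
interval $I$. Applying this to the at most two intervals which make up
$[0,1] \setminus I$ gives $\liminf_{N \to \infty} \mu_N(I) \geq |I|$. Hence
the sequence is equidistributed. \qed

\section{Proof of Theorem \ref{th2}}

Call a set $E$ \emph{elementary} if it is the intersection of $[0,1]$ with a
finite union of disjoint intervals $(u_j,v_j]$, where $v_j \leq 1$. For such a
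set $\mu_N(E)$ converges to $\mu(E) := \sum_j (G(v_j)-G(u_j))$. Thus for fixed
$S$ and $k$, Lemma \ref{lemma1} gives
\begin{equation} \label{lim}
\liminf_{N \to \infty} W_k \geq S \mu(E) - k |E|.
\end{equation}

Suppose first that the non-decreasing function $G$ is not absolutely
continuous. By definition, there is then an $\ve>0$ such that for every
$\delta>0$ some elementary set $E$ satisfies $|E| \leq \delta$ and
$\mu(E) \geq \ve$. Let $S>0$ be real. Each summand in the definition of $W_k$
is at most $S$, and vanishes unless $y_{n+k}-y_n \leq S/N$. Therefore
$\sum_{k \geq 1} W_k \leq S F_N(S)/2$, and summing \eqref{lim} over
$1 \leq k \leq K$ yields
$$
\frac{S F(S)}{2} \geq K S \ve - K^2 \delta .
$$
Letting first $\delta \to 0$ and then $K \to \infty$, we obtain
$F(S)=\infty$.\\

Now suppose that $G$ is absolutely continuous with density $g$, and let $S$ be
a positive integer. The right-hand side of \eqref{lim} equals
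$\int_E (Sg(x)-k)~dx$. The measurable set $\{x:~Sg(x)>k\}$ differs from a
suitable elementary set by a set of arbitrarily small measure, and $g$ is
integrable. Consequently
$$
\liminf_{N \to \infty} W_k \geq \int_0^1 \big( S g(x) - k \big)_+ ~dx .
$$
For every $t \geq 0$ we have
$$
\sum_{k \geq 1} (t-k)_+ \geq \int_1^\infty (t-u)_+ ~du
= \frac{\big((t-1)_+\big)^2}{2} \geq \frac{t^2}{2} - t .
$$
We take $t=Sg(x)$ and integrate. By \eqref{upper}, monotone convergence and
$\int_0^1 g(x)~dx=1$, it follows that
\begin{equation} \label{ces}
\sum_{s=1}^S F(s) \geq 2 \sum_{k \geq 1} \liminf_{N \to \infty} W_k
\geq S^2 \int_0^1 g(x)^2~dx - 2S,
\end{equation}
where infinite values are allowed. If $\limsup_{s \to \infty} F(s)/(2s)$ is
infinite, there is nothing to prove. Otherwise, let $c$ be any real number
larger than it. Then $F(s) \leq 2cs$ for all large $s$, and $F$ is finite
everywhere because it is non-decreasing. So the left-hand side of \eqref{ces}
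is at most $cS(S+1)+O(1)$. Dividing by $S^2$ and letting $S \to \infty$ gives
$\int_0^1 g(x)^2~dx \leq c$, as required. \qed

\end{document}
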